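\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\F{{\mathbf{F}}}
\newcommand\ep{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Incomplete sequences in vector spaces]
{A short proof of the characterization of incomplete sequences in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in an additive group is called {\it incomplete} when its subsequence sums miss some element of the group. Nguyen and Vu described such sequences in $\F_p^d$, for fixed $d$ and large primes $p$.

We give a short, self-contained proof of their theorem, with polynomial dependence on the parameters. It needs no eigenvalue or Fourier estimate, no structure theorem in $\F_p$, and no induction on the dimension. The subspace in the theorem comes from one application of the pigeonhole principle.
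\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

\noindent Let $A$ be a finite non-empty sequence in $\F_p^d$, where $p$ is a prime. Terms may repeat, and they are always counted with multiplicity. For $m\ge 1$, write
$$
m^{\ast}A := \Big\{ \sum_{x\in B}x \;\Big|\; B\subset A,\ |B|=m \Big\}.
$$
The sequence is {\it $m$-incomplete} if $m^\ast A\ne \F_p^d$, and {\it incomplete} if the sets $m^\ast A$ together fail to cover $\F_p^d$.

A sequence lying in a translate of a proper subspace is $m$-incomplete for every $m$. Nguyen and Vu \cite{NV} proved an approximate converse: if the short sums of $A$ do not fill the space, then all but a few terms of $A$ gather in heavily occupied translates of one subspace. Our aim is to give a simple proof of their theorem.

\begin{theorem}[Characterization of incomplete sequences, \cite{NV}]\label{theorem:main}
Given $d\ge 1$ and $\alpha,\beta>0$, there is $\ep>0$ with the following property. Let $p\ge 1/\ep$ be a prime and let $A$ be a non-empty sequence in $\F_p^d$. Then either $m^\ast A=\F_p^d$ for some $m\le \beta p$, or there are a proper subspace $H$ and a partition $A=A_0\cup A_1\cup\dots\cup A_l$, $l\ge 0$, such that
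\begin{itemize}
\item $A_0$ has at most $\alpha p$ terms;
\item for $1\le i\le l$, the sequence $A_i$ has exactly $\lfloor \ep p\rfloor$ terms and lies in a translate of $H$;
\item $m^\ast A_0$ contains a translate of $H$ for some $1\le m\le |A_0|$.
\end{itemize}
\end{theorem}

The statement in \cite{NV} is for sufficiently large $p$ and gives no value for $\ep$. Our proof gives $\ep\ge c_d\min\{\alpha,\beta,1\}^{4d^2+2d+1}$, where $c_d>0$ depends only on $d$.

\vskip2mm

{\bf Earlier work.} The proof in \cite{NV} is an induction on $d$ resting on three outside results. One is the classification of incomplete sequences in $\F_p$ from \cite{NV1}. The other two are due to Alon and Dubiner \cite{AD}: a bound for sums of affine bases, derived from Pl\"unnecke's inequality, and an expansion lemma, derived from eigenvalue estimates for Cayley graphs.

The bound for affine bases has since become easier. Zakharov \cite{Z} and Pohoata and Zakharov \cite{PZ} use the Loomis--Whitney inequality in its place, and Dhar and Luo \cite{DL} prove it by a polynomial method. The papers \cite{PZ,Z} also contain finer structure theorems, with which they determine the Olson and Erd\H{o}s--Ginzburg--Ziv constants of $\F_p^d$ asymptotically. To cover a translate of a subspace by sums, however, they still use the spectral expansion lemma. We know of no earlier proof of Theorem \ref{theorem:main} that avoids it.

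\vskip2mm

{\bf The present proof.} Following Alon and Dubiner, we start with two dense sums of affine bases and enlarge a sumset greedily, using one pair of terms at a time. The difference is that we never have to show that a useful pair exists. We simply wait until none is left. The sumset is then almost invariant under every difference of unused terms. A pigeonhole argument (Lemma \ref{lemma:subspace}) finds a subspace $H$ whose elements are short sums of these differences, and boundedly many translates of which cover the unused terms. The sumset is therefore almost invariant under all of $H$, and adding the second dense set to it produces a whole translate of $H$.

This step is the new part of the argument. It replaces the expansion lemma, the classification in $\F_p$ and the induction at once. Of the three outside results only the bound for affine bases remains, and we prove it in a few lines.

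Section \ref{section:lemmas} contains the two lemmas we need, and Section \ref{section:proof} contains the proof of the theorem.

\vskip .3in

\centerline{\bf Notation}

\vskip .15in

{\it Affine bases}. An {\it affine basis} of a $k$-dimensional affine subspace $V$ is a set of $k+1$ points with affine hull $V$. We allow $k=0$. Every non-empty sequence contains an affine basis of its own affine hull.

{\it Length}. For a non-empty sequence $R$, put $R-R:=\{a-b\mid a,b\in R\}$. For $x$ in the span of $R-R$, let $\|x\|_R$ be the least $n\ge 0$ such that $x$ is a sum of $n$ elements of $R-R$, with repetitions allowed. Thus $\|-x\|_R=\|x\|_R$ and $\|x+x'\|_R\le \|x\|_R+\|x'\|_R$.

{\it Growth under translation}. For a set $Y\subset \F_p^d$ and $x\in\F_p^d$, put $f_Y(x):=|(Y+x)\setminus Y|$. This is the number of $y\in Y$ with $y+x\notin Y$.

\section{Technical Lemmas}\label{section:lemmas}

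The first lemma is the bound of Alon and Dubiner \cite{AD}, with the constant obtained by Dhar and Luo \cite[Section 6.2]{DL}. The proof below is a direct version of the polynomial argument of \cite{DL}, with finite differences in place of Hasse derivatives.

\begin{lemma}[Sums of affine bases are dense]\label{lemma:bases}
Let $1\le s<p$, and let $X_1,\dots,X_s$ be affine bases of a subspace $V$ of $\F_p^d$. Then
$$|X_1+\dots+X_s|\ge \Big(\frac{s}{dp}\Big)^d|V|.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:bases})
Identify $V$ with $\F_p^k$, and put $S_0:=\{0\}$ and $S_j:=X_1+\dots+X_j$. We claim that a polynomial $P$ of degree at most $j$ which vanishes on $S_j$ vanishes on $V$.

This is clear for $j=0$. Let $j\ge 1$ and $a,b\in X_j$. The polynomial $P(x+a)-P(x+b)$ has degree at most $j-1$ and vanishes on $S_{j-1}$, so by induction it vanishes on $V$. Hence the function $P$ is invariant under translation by $a-b$. These differences generate the group $V$, so $P$ is constant on $V$, and the constant is zero.

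Now consider the monomials in $k$ variables with all exponents at most $s/d$. There are at least $(s/d)^k$ of them, and each has degree at most $s$. Their exponents are less than $p$, so they are linearly independent as functions on $V$. By the claim, they are also independent as functions on $S_s$. Therefore
$$|S_s|\ge \Big(\frac sd\Big)^k=\Big(\frac{s}{dp}\Big)^k|V|\ge \Big(\frac{s}{dp}\Big)^d|V|.$$
\end{proof}

The second lemma supplies the subspace. Its proof uses the box principle, as in Dirichlet's approximation theorem. (A division of $\F_p^d$ into boxes also appears in \cite[Section 5]{DL}, in the study of iterated sums of random sets.)

\begin{lemma}[A subspace of short vectors]\label{lemma:subspace}
Let $R$ be a non-empty sequence in $\F_p^d$ and let $L$ be a positive integer. Then the span of $R-R$ has a subspace $H$ such that
\begin{itemize}
\item $R$ is covered by at most $L^{2d}$ translates of $H$;
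\item $\|h\|_R\le 2d^2p/L$ for every $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:subspace})
Choose $e_1,\dots,e_k\in R-R$ forming a basis of the span of $R-R$. Fix $a_0\in R$ and put $q:=\lceil p/L\rceil$. For each $a\in R$, write
$$q(a-a_0)=x_1(a)e_1+\dots+x_k(a)e_k$$
with integers $0\le x_i(a)<p$. Cut $[0,p)^k$ into $L^{2k}$ half-open cubes of side $p/L^2$, and sort the terms $a$ into classes according to the cube containing $(x_1(a),\dots,x_k(a))$. Let $H$ be spanned by the differences $a-b$ with $a$ and $b$ in the same class. Each class lies in a translate of $H$, which gives the first assertion.

Let $v=a-b$ be one of these differences. Then
$$\|v\|_R\le 1 \quad\text{and}\quad \|qv\|_R\le \sum_{i=1}^k|x_i(a)-x_i(b)|\le \frac{dp}{L^2}.$$
Division with remainder writes any integer $0\le t<p$ as $t=uq+r$, with $0\le u<L$ and $0\le r\le q-1<p/L$. Hence
$$\|tv\|_R\le u\|qv\|_R+r\|v\|_R\le \frac{dp}{L}+\frac pL\le \frac{2dp}{L}.$$
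Since $H$ has a basis of at most $d$ such vectors $v$, the second assertion follows.
\end{proof}

Finally, we recall an observation going back to Erd\H{o}s and Heilbronn \cite{EH} and Olson \cite{O}. It is a standard link between sums with repetition and subsequence sums; see for example \cite[Section 2.7]{CFP}.

\begin{fact}\label{fact:subadditive}
For any $Y\subset\F_p^d$ and $x,x'\in\F_p^d$, we have $f_Y(x+x')\le f_Y(x)+f_Y(x')$.
\end{fact}

\begin{proof}(of Fact \ref{fact:subadditive})
A point of $(Y+x+x')\setminus Y$ lies either in $(Y+x+x')\setminus(Y+x')$ or in $(Y+x')\setminus Y$. These sets have $f_Y(x)$ and $f_Y(x')$ elements respectively.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\subsection{Existence of an almost invariant sumset}

\begin{lemma}[Almost invariant sumset]\label{lemma:invariant}
Let $1\le s<p$, and let $A$ be a sequence in $\F_p^d$ with more than $10d^2s$ terms. Then there are a partition $A=B\cup R$ with $|B|\le 10d^2s$, a subspace $V$, and sets $Y,Z\subset V$ such that
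\begin{itemize}
\item[(i)] $|Y|,|Z|\ge \big(\frac{s}{dp}\big)^d|V|$;
\item[(ii)] $m^\ast B$ contains a translate of $Y+Z$ for some $1\le m\le |B|$;
\item[(iii)] $f_Y(a-b)\le |V|/s$ for all $a,b\in R$.
\end{itemize}
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:invariant})
We remove terms from $A$ in two steps. The removed terms will form $B$ and the others will form $R$. At most $2s(d+1)^2+2s\le 10d^2s$ terms are removed, so we never run out.

\vskip2mm

{\bf Step 1.} Remove from $A$ an affine basis of its affine hull, then an affine basis of the affine hull of what is left, and so on, $2s(d+1)$ times in all. The hulls form a descending chain, so at most $d+1$ of them are distinct. Hence $2s$ of the removed bases have the same hull $V$, and $V$ contains all the terms that are left.

The conclusion of the lemma is unaffected by translating $A$, so we may assume that $V$ is a subspace. Let $Y$ be the sum of $s$ of these bases and let $Z$ be the sum of the other $s$. Lemma \ref{lemma:bases} gives (i).

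\vskip2mm

{\bf Step 2.} As long as two remaining terms $a,b$ satisfy $f_Y(a-b)>|V|/s$, remove them and replace $Y$ by $Y+\{a,b\}$. The new set still lies in $V$, and
$$|Y+\{a,b\}|=|Y|+f_Y(a-b)>|Y|+|V|/s.$$
So the process stops after $t<s$ replacements. At that point (iii) holds, and (i) has been preserved. Every element of $Y+Z$ is a sum of one term from each of $2s$ bases and $t$ pairs, which are disjoint subsequences of $B$. This gives (ii) with $m=2s+t$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{theorem:main}}

Put $\gamma:=\min\{\alpha,\beta,1\}$ and
$$\delta:=\frac{\gamma}{40d^2},\qquad \rho:=\Big(\frac{\delta}{d}\Big)^d,\qquad L:=\Big\lceil\frac{4d^2}{\delta\rho^2}\Big\rceil,\qquad \ep:=\frac{\gamma}{2L^{2d}}.$$
Let $p\ge 1/\ep$ and $s:=\lceil\delta p\rceil$. Since $\ep\le 1/L\le\delta$, we have $\delta p\ge 1$. Thus $s\le 2\delta p<p$ and $10d^2s\le\gamma p/2$.

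If $|A|\le\gamma p$, take $A_0=A$, $l=0$, $H=\{0\}$ and $m=1$. Otherwise, let $B,R,V,Y,Z$ and $m$ be given by Lemma \ref{lemma:invariant}. Then $m\le |B|\le\gamma p/2$, the sequence $R$ is non-empty, and $|Y|,|Z|\ge\rho|V|$. Let $H$ be the subspace given by Lemma \ref{lemma:subspace} for $R$ and $L$.

We show that $m^\ast B$ contains a translate of $H$. By (iii) and Fact \ref{fact:subadditive}, every $h\in H$ satisfies
\begin{equation}\label{eqn:invariant}
f_Y(h)\le \|h\|_R\,\frac{|V|}{s}\le\frac{2d^2}{L\delta}|V|<\rho^2|V|.
\end{equation}
On the other hand, some $x\in V$ has at least $|Y||Z|/|V|\ge\rho^2|V|$ representations $x=y+z$ with $y\in Y$ and $z\in Z$. Different representations use different $y$. So for each $h\in H$, by \eqref{eqn:invariant}, one of them has $y+h\in Y$, and then
$$x+h=(y+h)+z\in Y+Z.$$
Thus $x+H\subset Y+Z$, and by (ii) the set $m^\ast B$ contains a translate of $H$.

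If $H=\F_p^d$, then $m^\ast A=\F_p^d$ with $m\le\beta p$, which is the first alternative of the theorem. Suppose that $H$ is proper. The sequence $R$ meets at most $L^{2d}$ translates of $H$. Within each of them, cut the terms of $R$ into blocks of size $\lfloor\ep p\rfloor$ and a remainder of smaller size. Let $A_1,\dots,A_l$ be the blocks, and let $A_0$ consist of $B$ and the remainders. Then
$$|A_0|\le\frac{\gamma p}{2}+L^{2d}\ep p=\gamma p\le\alpha p,$$
and $m^\ast A_0\supset m^\ast B$ contains a translate of $H$, with $1\le m\le|A_0|$. This is the second alternative. \qed

\end{document}
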